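# Broadcasting correlated Gaussians: the scalar–vector region and exact results for any number of receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bross, Lapidoth and Tinguely showed that uncoded broadcasting of a bivariate Gaussian to two receivers is optimal below an SNR threshold. We prove three results that go beyond this theorem and its later extensions. First, we determine the complete power–distortion trade-off when the strong receiver wants a scalar and the weak receiver wants an arbitrary vector. Second, for any number of receivers, we give a necessary and sufficient condition for uncoded transmission to achieve the whole distortion region. Third, for any number of receivers, we find the exact minimum power on a full-dimensional set of distortions, for a class of sources that includes all equicorrelated sources and almost all trivariate sources.

## 1. Model and previous results

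The source is i.i.d. $S\sim\mathcal N(0,\Sigma)$ in $\mathbb R^m$, with $\Sigma\succ0$. The encoder maps $n$ source vectors to $n$ real channel inputs. Receiver $k$ observes $Y_k=X+Z_k$, where $Z_k$ is white Gaussian noise of variance $N_k$, and estimates a prescribed linear function of $S$. We assume $0<N_1\le\dots\le N_K$ and put
$$N_0=0,\qquad \Delta_k=N_k-N_{k-1},\qquad J=\Sigma^{-1}.$$
We write $|A|$ for a determinant and $V_{>k}$ for $(V_{k+1},\dots,V_K)$.

A tuple $(P,D_1,\dots,D_K)$ is *achievable* if, for every $\varepsilon>0$, some block code has average power at most $P+\varepsilon$ and time-averaged error covariances at most $D_k+\varepsilon I$. The least achievable power for given distortions is $P^*$. The achievable set is closed, and it is convex by time sharing. Hence randomized codes do not enlarge it.

In the *scalar problem*, $S=(S_1,\dots,S_K)$ has unit variances and correlations $\rho_{ij}$, and receiver $k$ wants $S_k$. Let $\mathcal D$ be the set of distortion vectors achievable at a fixed power $P>0$. An *uncoded scheme* sends $X=a^TS$ with $a^T\Sigma a=P$. With $c=\Sigma a$, its distortions are
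$$D_k(a)=1-\frac{c_k^2}{P+N_k}.$$
If all $a_k\ne0$, let $U(a)$ be the unique symmetric matrix with
$$U_{ij}=\frac{c_ic_j}{P+N_i}-\rho_{ij}\quad(i<j),\qquad Ua=0 .$$

The best previous results that I know of are the following.

- **Two scalars.** For $\rho\ge 0$, Bross, Lapidoth and Tinguely [1] proved that uncoded transmission is optimal when $P/N_1$ is below a threshold $\Gamma(D_1)$. In particular, it achieves all of $\mathcal D$ when $P/N_1\le2\rho/(1-\rho)$. Tian, Diggavi and Shamai [2] determined $\mathcal D$ at every SNR.
- **Two vectors.** Song, Chen and Tian [3] gave a lower bound on $P^*$ and proved it tight when the *weak* receiver wants a scalar.
- **$K$ scalars.** Tian, Chen, Diggavi and Shamai [4] gave an outer bound and proved that $U(a)\succeq0$ is *sufficient* for $D(a)$ to be Pareto optimal. They did not prove necessity. Feng [5] treated multi-receiver cases in which the source splits into independent parts.

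## 2. New results

### One strong receiver with a scalar demand

**Theorem 1.** Let $K=2$. Suppose receiver 1 wants $e^TS$, where $e\neq0$, with mean squared error $d>0$. Suppose receiver 2 wants $S$ with error covariance $D$, where $0\prec D\preceq\Sigma$. Then
$$
P^*+N_2=\frac{|\Sigma|}{|D|}\,\max\Big\{N_2,\ \lambda_{\max}\Big(D\Big[\frac{N_1}{d}\,ee^T+(N_2-N_1)\Sigma^{-1}\Big]\Big)\Big\}.\tag{1}
$$
More generally, replace receiver 2 by any number of receivers with noise variance $N_2$, which want linear functions $L_jS$ with error covariances $D_j\succ0$. Then $P^*+N_2$ is the minimum of the right side of (1) over all $0\prec D\preceq\Sigma$ satisfying $L_jDL_j^T\preceq D_j$ for every $j$.

The problem of [1] and [2] is the case $m=2$ with one scalar weak demand. Together with [3], Theorem 1 solves the two-receiver problem whenever *either* receiver wants a scalar. It also gives the whole region of the $K$-receiver scalar problem when $N_2=\dots=N_K$, for every covariance and every SNR.

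### Sharp conditions for uncoded transmission

**Theorem 2.** Consider the scalar problem with any $K\ge2$.

**(a)** For arbitrary noise variances, $\mathcal D=\{D: D\ge D(a)\text{ for some uncoded scheme }a\}$ if and only if both of the following hold:
$$\frac P{N_i}\le\frac{2|\rho_{ij}|}{1-|\rho_{ij}|}\quad\text{for all }i<j,\tag{2}$$
$$\rho_{ij}\rho_{jk}\rho_{ik}>0\quad\text{for all }i<j<k.\tag{3}$$

**(b)** Suppose $N_2=\dots=N_K$ and all $a_k\ne0$. Then $D(a)$ is Pareto optimal in $\mathcal D$ if and only if $U(a)\succeq0$.

Part (a) is the exact $K$-receiver form of the threshold $2\rho/(1-\rho)$ of [1]. In part (b), sufficiency is due to [4] and necessity is new.

### Coded transmission to any number of receivers

Let $S=(S_1,\dots,S_K)$, where receiver $k$ wants the *vector* $S_k$. Assume there are vectors $f_k,\beta_k$, each of the same dimension as $S_k$, such that
$$E[S_k\mid S_{>k}]=\beta_kM_k,\qquad M_k=\sum_{j>k}f_j^TS_j .\tag{4}$$
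This places no constraint on $f_1$ or $\beta_K$. Assumption (4) holds in each of the following cases.

- **Equicorrelated scalars, any $K$.** Take $f_j=1$ and use symmetry.
- **One-factor sources, any $K$.** Here $S_k=\phi_kT+\zeta_k$, with $T$ scalar and $T,\zeta_1,\dots,\zeta_K$ independent nondegenerate Gaussians. Take $f_j=\operatorname{Cov}(\zeta_j)^{-1}\phi_j$.
- **Any three scalars with $J_{13}\neq0$.** Take $f_2,f_3$ to be the regression coefficients of $S_1$ on $(S_2,S_3)$, so that $f_3\ne0$.
- **Two vectors whose cross-covariance has rank one.**

Put $C_k=\operatorname{Cov}(S_k\mid S_{>k})$. For $D_k\succ0$ and $t>0$, set $F_0=0$ and
$$\gamma_k=\frac{|C_k|}{|D_k|},\qquad G_k=F_{k-1}+\Delta_k,\qquad F_k=\gamma_kG_k,\qquad x_k=\frac{t\,(\gamma_1\cdots\gamma_{k-1})^2}{G_k},$$
$$A_k=\begin{pmatrix}D_k^{-1}-C_k^{-1}-x_kf_kf_k^T& C_k^{-1}\beta_k-x_kf_k\\ (C_k^{-1}\beta_k-x_kf_k)^T& x_k(\gamma_k-1)-\beta_k^TC_k^{-1}\beta_k\end{pmatrix}.$$

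**Theorem 3.** Assume (4). If $A_1,\dots,A_K\succeq0$ for some $t>0$, $f_1$ and $\beta_K$, then
$$P^*+N_K=\sum_{k=1}^K(N_k-N_{k-1})\frac{|\operatorname{Cov}(S_k,\dots,S_K)|}{|D_k|\cdots|D_K|}.\tag{5}$$
For every source satisfying (4) and all noise variances, this hypothesis holds on a nonempty open set of distortion tuples.

For two correlated scalars, the hypothesis reduces to the full hybrid regime of [2], which is the complement of the regime of [1]. To my knowledge, Theorem 3 is the first exact result beyond uncoded transmission for three or more mutually dependent components at distinct noise levels.

**Example.** Take three unit-variance scalars with all correlations $1/2$, noise variances $(1,2,3)$, and $D_1=D_2=D_3=1/3$. Then $(C_1,C_2,C_3)=(2/3,3/4,1)$. With $f_k=1$ we have $\beta_1=1/3$ and $\beta_2=1/2$. Choose $t=1/2$, so that $(x_1,x_2,x_3)=(1/2,2/3,81/62)$, and choose $\beta_3=x_3$. Then
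$$A_1=\operatorname{diag}(1,\tfrac13),\qquad A_2=\operatorname{diag}(1,\tfrac12),\qquad A_3=(2-x_3)\operatorname{diag}(1,x_3).$$
Hence $P^*=81/4$.

**Scope.** The problem with arbitrary demands and noise levels is not solved here. It contains Gaussian broadcasting with bandwidth compression, a long-standing open problem [6].

## 3. Two tools

Both lemmas use known methods. Proofs are included in the form needed below.

The first is Bergmans' entropy-power argument [7], as used in [3, Corollary 1] and [4, Proposition 1]. Empty vectors are allowed, with determinant 1.

**Lemma 1.** Let $(S,V_1,\dots,V_K)$ be jointly Gaussian, i.i.d. in time and independent of the channel noises, with $\operatorname{Cov}(V_1,\dots,V_K)\succ0$. Suppose that at power $P$ each receiver $k$ can estimate the vector $V_k$ with error covariance at most $E_k$. Then
$$P+N_K\ge\sum_{k=1}^K\Delta_k\frac{|\operatorname{Cov}(V_k,\dots,V_K)|}{|E_k|\cdots|E_K|}.\tag{6}$$

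*Proof.* By continuity it suffices to treat a single code. Put
$$p_k=\frac{e^{2h(Y_k^n|V_{>k}^n)/n}}{2\pi e},\qquad p_k'=\frac{e^{2h(Y_k^n|V_{\ge k}^n)/n}}{2\pi e}.$$
Conditioning on $X^n$ gives $p_1'\ge N_1$. For $k\ge2$, the conditional entropy power inequality gives $p_k'\ge p_{k-1}+\Delta_k$. The Gaussian maximum-entropy bound gives $p_K\le P+N_K$, and also
$$\frac{p_k}{p_k'}=e^{2I(V_k^n;Y_k^n|V_{>k}^n)/n}\ge\frac{|\operatorname{Cov}(V_k\mid V_{>k})|}{|E_k|}.$$
Combining these inequalities for $k=1,\dots,K$ gives (6). ∎

The second is a layered form of hybrid coding [8, 9]. The proof uses soft covering and the likelihood encoder [10, 11].

**Lemma 2.** Let $(S,W_1,\dots,W_K)$ be centered and jointly Gaussian with nonsingular covariance. Let $X$ be a linear function of these vectors, and let $Y_k=X+Z_k$. Suppose
$$I(W_k;S\mid W_{>k})\le I(W_k;Y_k\mid W_{>k})\quad\text{for all }k.\tag{7}$$
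Then the error covariances $\operatorname{Cov}(S\mid W_{\ge k},Y_k)$, $k=1,\dots,K$, are simultaneously achievable at power $EX^2$.

*Proof.* **Reduction to strict inequalities.** The right side of (7) equals
$$\frac12\log\frac{\operatorname{Var}(X\mid W_{>k})+N_k}{\operatorname{Var}(X\mid W_{\ge k})+N_k}.$$
If it is positive, replacing $X$ by $(1+\varepsilon)X$ strictly increases it. Next append an independent standard normal $\xi_k$ to each $W_k$, and add $\varepsilon'\sum_k\xi_k$ to $X$. This makes every right side positive and changes no left side. For $\varepsilon'$ small enough, all the inequalities are therefore strict. Power and error covariances are continuous in $(\varepsilon,\varepsilon')$, so we may assume strictness. Choose $R_k$ strictly between the two sides of (7).

**An ideal experiment.** For $k=K,\dots,1$ and each index tuple $i_{>k}$, draw $\lceil e^{nR_k}\rceil$ words $w_k^n(i_k,i_{>k})$ independently from $\prod p(w_k\mid w_{>k})$. Choose all indices uniformly, draw $S^n$ from $\prod p(s\mid w_1,\dots,w_K)$, and form $X^n$ symbol by symbol.

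Averaged over the codebook, the source, the selected words and the outputs are exactly i.i.d. with the prescribed law. For $j\ge k$,
$$R_j<I(W_j;Y_j\mid W_{>j})\le I(W_j;Y_k\mid W_{>j}).$$
By the usual superposition coding argument, receiver $k$ decodes $i_K,\dots,i_k$ with vanishing error probability. It then applies $E[S\mid W_{\ge k},Y_k]$ symbol by symbol. The empirical power and error covariances converge in probability to the claimed values.

**The ideal source is close to the true source.** Given the codebook, let $\pi_k$ be the law of $S^n$ obtained by choosing $i_{\ge k}$ uniformly and drawing from $\prod p(s\mid w_{\ge k})$. Thus $\pi_1$ is the ideal law and $\pi_{K+1}$ is the true law.

For fixed $i_{>k}$, the ratio of the densities defining $\pi_k$ and $\pi_{k+1}$ is an average of $\lceil e^{nR_k}\rceil$ conditionally independent copies of
$$L=\frac{p(s^n\mid w^n_{\ge k})}{p(s^n\mid w^n_{>k})},$$
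each of mean 1. Split $L$ at the level $e^{nr}$, where $I(W_k;S\mid W_{>k})<r<R_k$. The lower part has variance at most $e^{nr}$, so
$$E\|\pi_k-\pi_{k+1}\|_1\le e^{-n(R_k-r)/2}+2\Pr(L>e^{nr}).$$
Here the probability is under the i.i.d. joint law, and it tends to 0 by the law of large numbers. Hence $E\|\pi_1-\pi_{K+1}\|_1\to0$.

**The actual code.** Given the true $S^n$ and the codebook, the encoder draws the indices from their ideal conditional law. The actual and ideal experiments then differ by $o(1)$ in total variation, so the convergence in probability persists.

Replace the input by zero if its empirical power exceeds $EX^2+1$. Replace a reconstruction by zero if its empirical power exceeds $\operatorname{tr}\Sigma+1$. These events have vanishing probability. After the replacements, the empirical power and errors are uniformly integrable, so their expectations converge as well. ∎

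**A one-layer scheme.** The following special case superimposes a digital word on an analog quantization error, in the spirit of [12] and [2].

Fix $0\prec\Phi\preceq\Sigma$ and $a\in\mathbb R^m$. Let $Q$ be $(\Phi^{-1}-J)^{1/2}S$ plus independent standard Gaussian noise, so that $\operatorname{Cov}(S\mid Q)=\Phi$. Let $\xi$ be an independent standard normal. Take $W_1$ empty, $W_2=(Q,\xi)$, and
$$X=a^T(S-E[S\mid Q])+b\,\xi,\qquad b^2=(a^T\Phi a+N_2)\Big(\frac{|\Sigma|}{|\Phi|}-1\Big).$$
For $k=2$, both sides of (7) equal $\frac12\log(|\Sigma|/|\Phi|)$. By Lemma 2 and the matrix determinant lemma, the error covariances $H_1^{-1}$ and $H_2^{-1}$ for $S$ are achievable at power $P$, where
$$H_k=\Phi^{-1}+\frac{aa^T}{N_k},\qquad P+N_2=N_2\,|\Sigma|\,|H_2|.\tag{8}$$

## 4. Proof of Theorem 1

Write $\Delta=N_2-N_1$, and let $g$ denote the maximum in (1).

### Converse

Lemma 1 with $V_1$ empty and $V_2=S$ gives $P+N_2\ge N_2|\Sigma|/|D|$.

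Next let $v$ be a unit vector with $e^Tv\neq0$, and let the rows of $\Pi$ be an orthonormal basis of $v^\perp$. By the cofactor formula,
$$|\Pi B\Pi^T|=|B|\;v^TB^{-1}v\quad\text{for every }B\succ0.$$
Apply Lemma 1 with $V_1=e^TS$ and $V_2=\Pi S$. Since $|\operatorname{Cov}(V_1,V_2)|=(e^Tv)^2|\Sigma|$, we obtain
$$P+N_2\ge\frac{|\Sigma|}{|D|}\cdot\frac{N_1(e^Tv)^2/d+\Delta\,v^TJv}{v^TD^{-1}v}.$$
The admissible $v$ are dense in the unit sphere. The supremum of the last quotient is therefore the eigenvalue in (1).

### Achievability

We construct $\Phi$ and $a$ for which (8) meets this bound. Put
$$T=\frac{gD^{-1}-\Delta J}{N_1}.$$
Since $g\ge N_2$ and $J\preceq D^{-1}$, we have $T\succeq D^{-1}\succ0$. Since $g$ is at least the eigenvalue in (1), we also have $T\succeq ee^T/d$. Hence $x=T^{-1}e$ satisfies
$$e^Tx\le d.\tag{9}$$

Define
$$H=D^{-1}+\Big(\frac g{N_2}-1\Big)\frac{D^{-1}xx^TD^{-1}}{x^TD^{-1}x}.$$
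Then
$$H\succeq D^{-1}\succeq J,\qquad N_2|H|=\frac g{|D|},\qquad N_2Hx=gD^{-1}x.\tag{10}$$

Let $B=H-J\succeq0$. Set $a=\sqrt{N_2}\,Bx/\sqrt{x^TBx}$, or $a=0$ if $Bx=0$. Then
$$\frac{aa^T}{N_2}\preceq B,\qquad \frac{aa^T}{N_2}\,x=Bx,$$
where the inequality is Cauchy–Schwarz. Consequently $\Phi=(H-aa^T/N_2)^{-1}$ satisfies $0\prec\Phi\preceq\Sigma$.

Use (8) with this $\Phi$ and $a$, so that $H_2=H$. By (10), the power satisfies $P+N_2=g|\Sigma|/|D|$, and receiver 2 has error covariance $H^{-1}\preceq D$. At receiver 1,
$$H_1x=Hx+\frac\Delta{N_1}Bx=\frac{N_2Hx-\Delta Jx}{N_1}=Tx=e.$$
Its distortion is therefore $e^TH_1^{-1}e=e^Tx\le d$, by (9). This proves (1).

### General weak demands

Every feasible $D$ gives an achievable power, because each weak receiver can apply $L_j$ to its estimate of $S$.

Conversely, take a sequence of codes achieving the demands at power $P$. For each code, all weak receivers have the same time-averaged MMSE covariance $\Theta\preceq\Sigma$ for $S$. Let $D$ be a limit point of these matrices. Lemma 1 with $V_2=S$ gives $|D|\ge N_2|\Sigma|/(P+N_2)>0$. Also $L_jDL_j^T\preceq D_j$ for every $j$, and $(P,d,D)$ is achievable. So $P+N_2$ is at least the right side of (1) at this $D$. ∎

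## 5. Proof of Theorem 2

**Lemma 3.** Let $a$ be an uncoded scheme with all $a_k\ne0$.

1. If $U(a)\succeq0$, then $D(a)$ is Pareto optimal. (This is [4, Theorem 1].)
2. If $D(a)$ is Pareto optimal, then all $a_kc_k>0$, and $D(a)$ minimizes $\sum_k\omega_kD_k$ over $\mathcal D$ for the weights
$$\omega_k=(P+N_k)\,a_k/c_k.\tag{11}$$

*Proof.* For the first claim, let $V$ be $S$ plus independent $\mathcal N(0,U)$ noise. Every $D\in\mathcal D$ satisfies (6) with $E_k=D_k+U_{kk}$. For the uncoded scheme, $X=a^TV$ and $\operatorname{Cov}(V_i,V_j\mid Y_i)=0$ for $j>i$. Hence every inequality in the proof of Lemma 1 is an equality for this scheme. The right side of (6) is strictly decreasing in each $E_k$, so $D(a)$ is Pareto optimal.

For the second claim, $\mathcal D$ is convex and upward closed, so $D(a)$ minimizes $\omega\cdot D$ for some nonzero $\omega\ge0$. In particular, $a$ maximizes $\sum_k\omega_kc_k^2/(P+N_k)$ subject to $a^T\Sigma a=P$. The Lagrange condition is
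$$\frac{\omega_kc_k}{P+N_k}=\mu a_k,$$
where $\mu P>0$ is the maximum value. Since $a_k\neq0$, this gives $a_kc_k>0$. Rescaling $\omega$ so that $\mu=1$ gives (11). ∎

### Part (b)

Sufficiency is the first claim of Lemma 3. For necessity, assume that $D(a)$ is Pareto optimal, and take $\omega$ from (11). Put
$$\Theta_k=\Big(J+\frac{aa^T}{N_k}\Big)^{-1}=\Sigma-\frac{cc^T}{P+N_k},\qquad \theta=\frac1P\sum_k\frac{a_kc_kN_k}{P+N_k}.$$
Note that $\Theta_ka=N_kc/(P+N_k)$.

Fix $w\in\mathbb R^K$ and a small $\delta>0$. Use scheme (8) with $\Phi^{-1}=J+\delta ww^T$ and analog vector $\sqrt{1-s}\,a$. Choose $s$ so that $|H_2|$, and hence the power, is the same as for the uncoded scheme. Differentiating $\log|H_2|$ gives
$$s=\delta\,\frac{P+N_2}P\,w^T\Theta_2w+O(\delta^2).$$
The distortion at receiver $k$ changes by
$$-\delta\,(\Theta_kw)_k^2+s\,\frac{N_kc_k^2}{(P+N_k)^2}+O(\delta^2).$$
The $\omega$-weighted sum of distortions cannot decrease. Therefore
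$$\sum_k\omega_k(\Theta_kw)_k^2\le\theta\,(P+N_2)\,w^T\Theta_2w .$$

Drop the term $k=1$ and restrict to $w_1=0$. Let $\Theta'$ and $U'$ be the submatrices of $\Theta_2$ and $U(a)$ on the indices $2,\dots,K$. The inequality becomes
$$\Theta'\operatorname{diag}(a_k/c_k)_{k\ge2}\,\Theta'\preceq\theta\,\Theta',$$
which is equivalent to
$$\Theta'\preceq\theta\operatorname{diag}(c_k/a_k)_{k\ge2}.\tag{12}$$

By the definition of $U$, the matrix $\Theta'+U'$ is diagonal. For $k\ge2$, row $k$ of the identity $(\Theta_2+U)a=N_2c/(P+N_2)$ gives
$$(\Theta_2+U)_{kk}\,a_k=c_k\Big[\frac{N_2}{P+N_2}-a_1c_1\Big(\frac1{P+N_1}-\frac1{P+N_2}\Big)\Big]=\theta c_k .$$
The last step uses $\sum_ka_kc_k=P$. Thus (12) says exactly that $U'\succeq0$. Since $Ua=0$ and $a_1\neq0$, it follows that $U\succeq0$. ∎

### Part (a): sufficiency

By (2), all correlations are nonzero. Change the signs of components so that all $\rho_{1j}>0$. By (3), all correlations are then positive.

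Let $a$ be an uncoded scheme with positive entries. For $i<j$, Cauchy–Schwarz and (2) give
$$c_ic_j\le\frac{(c_i+c_j)^2}4\le\frac{P(1+\rho_{ij})}2\le\rho_{ij}(P+N_i).$$
So $U_{ij}\le0$. Since $Ua=0$, every $y\in\mathbb R^K$ satisfies
$$y^TUy=\sum_{i<j}(-U_{ij})\,a_ia_j\Big(\frac{y_i}{a_i}-\frac{y_j}{a_j}\Big)^2\ge0.$$
(This sign criterion is [4, Corollary 3].) By Lemma 3, $D(a)$ minimizes the weighted distortion with weights (11).

Now fix any $\omega$ with positive entries. The positive matrix $\operatorname{diag}(\omega_k/(P+N_k))\,\Sigma$ has a positive Perron eigenvector $a(\omega)$, which we normalize to power $P$. Its weights (11) are proportional to $\omega$. Hence
$$\psi(\omega):=\min_{D\in\mathcal D}\omega\cdot D=\omega\cdot D(a(\omega)).$$
The Perron eigenvalue is simple, so $a(\omega)$ and $\psi(\omega)$ are differentiable. Every minimizer is a supergradient of the concave function $\psi$ at $\omega$. Thus $D(a(\omega))$ is the *only* minimizer.

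Finally, let $D\in\mathcal D$. For $\tau>0$, let $D^\tau$ minimize $\sum_k\exp(\tau(D_k'-D_k))$ over $D'\in\mathcal D$. A minimizer exists because $\mathcal D$ is closed and lies in the nonnegative orthant. By convexity, $D^\tau$ also minimizes the linear functional given by the gradient at $D^\tau$, whose entries are positive. So $D^\tau=D(a_\tau)$ for some uncoded scheme $a_\tau$.

Comparison with $D'=D$ gives $D_k(a_\tau)\le D_k+(\log K)/\tau$ for every $k$. Any limit point $a$ of $a_\tau$ as $\tau\to\infty$ therefore satisfies $D(a)\le D$.

### Part (a): necessity

**Suppose (2) fails for some $i<j$.** By Cauchy–Schwarz, every uncoded scheme has
$$c_i^2+c_j^2\le P(1+|\rho_{ij}|).\tag{13}$$
Change a sign so that $\rho_{ij}\ge0$, and consider receivers $i$ and $j$ alone. The input $X\propto S_i+S_j$ attains equality in (13). Its $2\times2$ matrix $U$ has both diagonal entries equal to
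$$\rho_{ij}-\frac{P(1+\rho_{ij})}{2(P+N_i)}<0.$$
By part (b) with $K=2$, some achievable pair improves one of its distortions without worsening the other. By (13), no uncoded scheme achieves that pair.

**Suppose (2) holds and (3) fails.** Label the offending indices $1,2,3$, so that $\rho_{12}\rho_{23}\rho_{13}<0$. Then there is $v\in\mathbb R^3$ with $v_iv_j=-\rho_{ij}$ for $i\ne j$. The covariance of these three components is $\Lambda-vv^T$, where $\Lambda=\operatorname{diag}(1+v_i^2)$. Its inverse is $\Lambda^{-1}+\kappa uu^T$, where $\kappa>0$ and $u=\Lambda^{-1}v$ has no zero entry. Every uncoded scheme therefore satisfies
$$\sum_{i=1}^3\frac{c_i^2}{\Lambda_{ii}}+\kappa\Big(\sum_{i=1}^3u_ic_i\Big)^2\le P,\tag{14}$$
and every triple $(c_1,c_2,c_3)$ attaining equality comes from an uncoded scheme.

Take three such triples, with $(u_ic_i)_i$ proportional to $(1,-1,0)$, $(0,1,-1)$ and $(1,0,-1)$ respectively. Each has $\sum_ic_i^2/\Lambda_{ii}=P$. Time-share them so that the average of $(u_ic_i)^2$ takes the same value $z^2>0$ for $i=1,2,3$.

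An uncoded scheme that is at least as good must have $(u_ic_i)^2\ge z^2$ for each $i$. Since $\sum_iz^2/(u_i^2\Lambda_{ii})=P$, inequality (14) forces $u_ic_i=\pm z$ for each $i$, and also $\sum_iu_ic_i=0$. Three numbers equal to $\pm z$ cannot sum to zero. So no uncoded scheme achieves the time-shared point. ∎

## 6. Proof of Theorem 3

The right side of (5) equals $F_K$. Lemma 1 with $V_k=S_k$ gives $P^*+N_K\ge F_K$.

As observed in [3] and [4], equality requires that revealing $S_{>k}$ to receiver $k$ not help it estimate $S_k$. We arrange this at all $K$ levels at once. Each auxiliary vector below acts both as a quantizer of $S_k$ and as a dirty-paper codeword [13] for the scalar $M_k$.

### Construction

Factor
$$A_k=[\alpha_k\ \ \eta_k]^T[\alpha_k\ \ \eta_k],$$
where the factor is a square matrix and $\eta_k$ is its last column. Put
$$r_k=\sqrt t\,\gamma_1\cdots\gamma_k\quad(0\le k\le K),\qquad g_k=\frac{r_{k-1}}{G_k}=\frac{r_k}{F_k}\quad(1\le k\le K).$$
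Then $x_k=g_k^2G_k$. With independent standard Gaussian vectors $\xi_k$, define
$$W_k=\alpha_kS_k+\eta_kM_k+\xi_k,$$
$$X_0=r_0M_0,\qquad X_k=X_{k-1}+\frac{\eta_k^TW_k}{g_k},\qquad X=X_K.$$

Let $\mathcal F_k=(S_{>k},W_{>k})$. We prove by induction that
$$\text{given }\mathcal F_k,\qquad X_k\sim\mathcal N(r_kM_k,\ F_k-N_k).\tag{15}$$
This holds for $k=0$ because $F_0=N_0=0$.

### Induction step

Assume (15) for $k-1$. Put $Y=X_k+Z_k$, and drop the subscript $k$ from all constants. Recall that $M_{k-1}=f^TS_k+M_k$.

Given $\mathcal F_k$ with $M_k=\mu$, the density of $(S_k,W_k,Y)$ at $(s,w,y)$ is a constant times $\exp(-\mathcal Q/2)$, where
$$\mathcal Q=(s-\beta\mu)^TC^{-1}(s-\beta\mu)+\|w-\alpha s-\eta\mu\|^2+\frac{\big(y-\eta^Tw/g-gG(f^Ts+\mu)\big)^2}G.$$
This formula defines a probability density for every real $\mu$, with a normalizing constant that does not depend on $\mu$. That remains true when $M_k$ is identically zero, as it is for $k=K$.

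By the definition of $A_k$, the relevant terms of $\mathcal Q$ are as follows.

- The coefficient of $\mu^2$ is $\beta^TC^{-1}\beta+\|\eta\|^2+x=x\gamma=g^2F$.
- The term in $\mu s$ is $2\mu\,(-C^{-1}\beta+\alpha^T\eta+xf)^Ts=0$.
- The term in $\mu w$ is $-2\mu\,\eta^Tw+2\mu\,\eta^Tw=0$.
- The term in $\mu y$ is $-2g\mu y$.
- The part quadratic in $s$ has matrix $C^{-1}+\alpha^T\alpha+xff^T=D^{-1}$.

Consequently
$$\mathcal Q=\frac{(y-r\mu)^2}F+q(s,w,y),$$
where $q$ is a quadratic form that does not involve $\mu$. So $(S_k,W_k)$ is conditionally independent of $\mathcal F_k$ given $Y$, and
$$\operatorname{Cov}(S_k\mid W_k,Y,\mathcal F_k)=\operatorname{Cov}(S_k\mid W_{\ge k},Y)=D_k.\tag{16}$$

Integrating out $s$ and $w$ shows that the conditional density of $Y$ is
$$b\,\exp\Big(-\frac{(y-r\mu)^2}{2F}-\frac{\kappa y^2}2\Big),$$
where $b$ and $\kappa$ do not depend on $\mu$, and $1+\kappa F>0$. As a function of $\mu$, its integral over $y$ is proportional to
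$$\exp\Big(-\frac{\kappa r^2\mu^2}{2(1+\kappa F)}\Big).$$
This integral equals 1 for every $\mu$, and $r\neq0$, so $\kappa=0$. Thus $Y\sim\mathcal N(r_kM_k,F_k)$ given $\mathcal F_k$. Since $Z_k$ is independent of $(X_k,\mathcal F_k)$, this proves (15).

### Rates and distortions

Expand $h(S_k,W_k,Y\mid\mathcal F_k)$ in the order $(S_k,W_k,Y)$ and in the order $(Y,W_k,S_k)$. After cancelling the factors $2\pi e$, we get
$$\tfrac12\log(|C_k|\,G_k)+h(\xi_k)=\tfrac12\log(F_k\,|D_k|)+h(W_k\mid Y,\mathcal F_k).$$
The two logarithms are equal by the definition of $F_k$.

The difference $Y_k-Y$ is a linear function of $W_{>k}$. Using the conditional independence proved above, we obtain
$$h(W_k\mid Y_k,W_{>k})=h(W_k\mid Y,\mathcal F_k)=h(\xi_k)=h(W_k\mid S,W_{>k}).$$
So (7) holds with equality for every $k$.

By (16), $\operatorname{Cov}(S_k\mid W_{\ge k},Y_k)=D_k$. By (15) with $k=K$, we have $EX^2=F_K-N_K$. Lemma 2 now gives $P^*\le F_K-N_K$, which proves (5).

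### The hypothesis holds on an open set

Fix any $t>0$, $f_1$ and $\beta_K$. The number $x_k>0$ depends only on $D_1,\dots,D_{k-1}$. Hold these fixed and let $D_k\to0$. The smallest eigenvalues of both diagonal blocks of $A_k$ tend to infinity, while the off-diagonal block does not change. Hence $A_k\succ0$ for all sufficiently small $D_k\succ0$.

Choosing $D_1,\dots,D_K$ in turn makes every $A_k$ positive definite. By continuity, they remain positive definite on a neighbourhood of this tuple. ∎
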